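\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\Rat}{\mathbb C_{\rho(A)}(z)}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{flushleft}
{\Large\bf A short proof of the Functional Calculus for definitizable
self-adjoint linear relations on Krein spaces}
\\[6mm]
{\small\textbf{Abstract}: Kaltenb\"ack and Pruckner constructed a functional
calculus for a definitizable self-adjoint linear relation $A$ by factorizing
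$q(A)=TT^+$ and lifting the commutant of $q(A)$ to a Hilbert space. We prove
their theorem in full generality without the lifting theorem. It suffices to
lift the Cayley transform of $A$, which is isometric for $[q(A).,.]$ and so
requires no estimate. The proof also places all values of the calculus in the
strong closure of the rational functions of $A$.}
\end{flushleft}

\section{Introduction}

The aim of this note is a short proof of the functional calculus for a
definitizable self-adjoint linear relation $A$ on a Krein space $\mc K$.
For operators, the existence of spectral projections is due to Heinz Langer
\cite{Lan82}, who obtained them from integrals of the resolvent. Peter Jonas
\cite{Jon81} started instead from a norm estimate for rational functions of
$A$. Vladimir Georgescu, Christian G\'erard and Dietrich H\"afner
\cite[Section~4]{GGH13} built a Borel calculus on this estimate. In these
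approaches one first locates the non-real spectrum and splits it off by a
Riesz projection.

Michael Kaltenb\"ack and Raphael Pruckner \cite{KP15} treated linear relations,
and the whole spectrum at once. Using ideas which they attribute to Jonas,
Michael Dritschel and James Rovnyak (see \cite{Dri93,DR96}), they take a
definitizing rational function $q$ and write $q(A)=TT^+$, where $T$ maps a
Hilbert space $\mc V$ injectively into $\mc K$. The relation
$\Theta(A)=(T\times T)^{-1}(A)$ is self-adjoint on $\mc V$, and so has a
spectral measure $E$. Their main result, \cite[Theorem~7.19]{KP15}, says that
\[
  s+gq\ \mapsto\ s(A)+T\int g\,dE\ T^+ ,
\]
with $s$ rational and $g$ bounded and measurable, is a well-defined
$*$-homomorphism into the bicommutant $A''$.

The core of their proof is the fact that $\Theta$ is a $*$-homomorphism from
the entire commutant of $TT^+$ into $B(\mc V)$; see \cite[Theorem~5.8]{KP15}.
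This is a lifting theorem of Krein--Reid type; cf.\ \cite{CG05}. It is derived
from a calculus of transforms of relations, an argument with defect indices,
Reid's inequality \cite{Rei51} and a decomposition into real and imaginary
parts, and is then extended from operators to relations. The later papers
\cite{Kal15,Kal16} on normal operators rest on the same theorem.

We show that the lifting theorem and its preparations can be omitted. Three
things are needed, and each has a direct reason. First, $\Theta(A)$ is
self-adjoint because the Cayley transform of $A$ preserves $[q(A).,.]$.
Secondly, $E$ is carried by $\sigma(A)$ because
$\|TE(\Delta)\|\le\frac12\|TE(\Delta)\|$ for small neighbourhoods $\Delta$ of a
resolvent point. Thirdly, the calculus takes values in $A''$ because $g$ can be
approximated in $L^2$ by rational functions. The only substantial result we
quote is the spectral theorem on Hilbert spaces.

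The setting, the formula above and the algebra of the decompositions $s+gq$
are taken from \cite{KP15}. The three devices just named are also classical.
The first is von Neumann's Cayley transform, combined with the usual passage
from an invariant positive form to a unitary operator. The second is an
elementary case of the Sylvester--Rosenblum theorem \cite{Ros56}; spectral
inclusions of this kind are familiar in local spectral theory, see
\cite{LN93}. Rational approximation underlies \cite{Jon81,GGH13}. Our
contribution is the observation that these devices replace the lifting theorem.

Section~\ref{prelim} fixes the notation and recalls the standard facts about
linear relations. Section~\ref{cayley} deals with $\Theta(A)$. In
Section~\ref{calculus} we describe the function class and prove the main
result, Theorem~\ref{main}. The location of $\sigma(A)$, which the proof does
not use, follows as a corollary.

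\section{Rational Functions of Linear Relations}\label{prelim}

Every Krein space carries a fixed compatible Hilbert space norm. A linear
relation $A$ on a Krein space $(\mc K,[.,.])$ is a linear subspace of
$\mc K\times\mc K$, and operators are identified with their graphs. For
$\lambda\in\bb C$ put
\[
  (A-\lambda)^{-1}:=\{(y-\lambda x;x):(x;y)\in A\},\qquad (A-\infty)^{-1}:=A .
\]
The resolvent set $\rho(A)$ consists of those $\lambda\in\bb C\cup\{\infty\}$
for which $(A-\lambda)^{-1}$ belongs to the algebra $B(\mc K)$ of bounded,
everywhere defined operators. It is open, so its complement $\sigma(A)$ in
$\bb C\cup\{\infty\}$ is compact. The adjoint
\[
  A^+:=\{(a;b):[a,y]=[b,x]\ \text{ for all }\ (x;y)\in A\}
\]
satisfies $((A-\lambda)^{-1})^+=(A^+-\bar\lambda)^{-1}$, where
$\bar\infty=\infty$. On a Hilbert space we write $*$ instead of $+$. By $A'$ we
mean the set of all $C\in B(\mc K)$ with $(C\times C)(A)\subseteq A$, and by
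$A''$ the commutant of $A'$.

Let $\rho(A)\neq\emptyset$, and let $\Rat$ be the algebra of rational functions
all of whose poles, including a possible pole at $\infty$, lie in $\rho(A)$.
For $r\in\Rat$ the operator $r(A)\in B(\mc K)$ is obtained by substituting
$(A-\lambda)^{-1}$ for $\frac1{z-\lambda}$, and $A$ for $z$, in the partial
fraction decomposition of $r$. The mapping $r\mapsto r(A)$ is a unital
homomorphism. Indeed, products are reduced to partial fractions by the rules
\[
  \frac{\lambda-\eta}{(z-\lambda)(z-\eta)}=\frac1{z-\lambda}-\frac1{z-\eta},
  \qquad \frac{z}{z-\lambda}=1+\frac{\lambda}{z-\lambda},
\]
and resolvents obey the same rules. If $A=A^+$, then $\rho(A)$ is symmetric
with respect to $\bb R$ and $r(A)^+=r^\#(A)$. Here and below
$f^\#(z):=\overline{f(\bar z)}$.

\begin{lemma}\label{inter}
Let $B$ and $A$ be linear relations with non-empty resolvent sets on Krein
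spaces $\mc V$ and $\mc K$, and let $S:\mc V\to\mc K$ be bounded and linear
with $(S\times S)(B)\subseteq A$. Then $r(A)S=Sr(B)$ for every rational $r$
with poles in $\rho(A)\cap\rho(B)$. In particular, $r(A)\in A''$ for all
$r\in\Rat$.
\end{lemma}
\begin{proof}
$S\times S$ maps $(B-\lambda)^{-1}$ into $(A-\lambda)^{-1}$. For
$\lambda\in\rho(A)\cap\rho(B)$ this says
$(A-\lambda)^{-1}S=S(B-\lambda)^{-1}$. Now take powers and linear
combinations. The last assertion is the case $B=A$.
\end{proof}

The next statement is the ordinary spectral theorem for the operator part of
$B$, with $E(\{\infty\})$ the orthogonal projection onto $\{y:(0;y)\in B\}$;
see for example \cite[Section~1.5]{BHS20}.

\begin{theorem}\label{spec}
For a self-adjoint linear relation $B$ on a Hilbert space there is a unique
spectral measure $E$ on the Borel subsets of $\bb R\cup\{\infty\}$ such that
$(B-\lambda)^{-1}=\int\frac1{t-\lambda}\,dE(t)$ for
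$\lambda\in\bb C\setminus\bb R$. The support of $E$ is $\sigma(B)$, and
$r(B)=\int_{\sigma(B)}r\,dE$ for all $r\in\bb C_{\rho(B)}(z)$.
\end{theorem}

\section{Lifting the Cayley Transform}\label{cayley}

From now on $A=A^+$ is a linear relation on a Krein space $\mc K$ with
$\rho(A)\neq\emptyset$, and $q$ is a \emph{real definitizing rational function}
for $A$. This means that $q=q^\#\in\Rat$ is not the zero function and
$[q(A)x,x]\ge0$ for all $x\in\mc K$. Moreover, $(\mc V,(.,.))$ is a Hilbert
space and $T:\mc V\to\mc K$ is bounded, linear and injective with
\[
  TT^+=q(A).
\]
Such a pair always exists: let $\mc V$ be the completion of $\mc K$ modulo null
vectors with respect to $[q(A).,.]$, and let $T$ be the adjoint of the
canonical mapping $\mc K\to\mc V$. The case $\mc V=\{0\}$ is allowed. As $T$ is
injective, $\ran T^+$ is dense in $\mc V$. We abbreviate
\[
  B:=\Theta(A)=\{(v;w)\in\mc V\times\mc V:(Tv;Tw)\in A\}.
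\]
Since $\rho(A)$ is open, we can fix $\mu\in\rho(A)\cap(\bb C\setminus\bb R)$.
Put
\[
  u(z):=\frac{z-\bar\mu}{z-\mu}=1+\frac{c}{z-\mu},\qquad c:=\mu-\bar\mu .
\]
Both $u$ and $u^\#=1/u$ belong to $\Rat$, and $u$ maps $\bb R\cup\{\infty\}$
homeomorphically onto the unit circle.

\begin{lemma}\label{selfadj}
The relation $B$ is self-adjoint.
\end{lemma}
\begin{proof}
The operator $U:=u(A)=I+c(A-\mu)^{-1}$ commutes with $q(A)$ and satisfies
$U^+=U^{-1}$. Hence, for $x\in\mc K$,
\[
  \|T^+Ux\|^2=[q(A)Ux,Ux]=[q(A)x,x]=\|T^+x\|^2 .
\]
So $T^+x\mapsto T^+Ux$ is a well-defined isometry of $\ran T^+$ onto itself,
and it extends to a unitary $W$ on $\mc V$. We have $WT^+=T^+U$, and therefore
also $W^*T^+=T^+U^+$. Taking adjoints gives $TW=UT$ and $TW^*=U^+T$. For
$R:=\frac1c(W-I)$ these equations read
\[
  TR=(A-\mu)^{-1}T,\qquad TR^*=(A-\bar\mu)^{-1}T .
\]
By the definition of $B$, for $\lambda\in\{\mu,\bar\mu\}$ a pair $(v;w)$
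belongs to $(B-\lambda)^{-1}$ if and only if $Tw=(A-\lambda)^{-1}Tv$. Since $T$
is injective, we get $(B-\mu)^{-1}=R$ and $(B-\bar\mu)^{-1}=R^*$. Thus
$(B^*-\bar\mu)^{-1}=R^*=(B-\bar\mu)^{-1}$, i.e.\ $B^*=B$.
\end{proof}

Let $E$ be the spectral measure of $B$.

\begin{lemma}\label{support}
We have $\sigma(B)\subseteq\sigma(A)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{spec} it suffices to show that $E$ vanishes near each
$\lambda\in\rho(A)\cap(\bb R\cup\{\infty\})$. The function $f:=u-u(\lambda)$
has $\lambda$ as its only zero, so $f(A)$ has the bounded inverse
$\frac1f(A)$. Its only pole is $\mu\in\rho(A)\cap\rho(B)$, so $f(A)T=Tf(B)$ by
Lemma~\ref{inter}.

Choose $\epsilon>0$ with $\epsilon\|f(A)^{-1}\|\le\frac12$, and consider the
neighbourhood $\Delta:=\{t\in\bb R\cup\{\infty\}:|f(t)|<\epsilon\}$ of
$\lambda$. From
\[
  TE(\Delta)=f(A)^{-1}\,Tf(B)E(\Delta)=f(A)^{-1}\;TE(\Delta)\int_\Delta f\,dE
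\]
we obtain $\|TE(\Delta)\|\le\frac12\|TE(\Delta)\|$. Hence $TE(\Delta)=0$, and
$E(\Delta)=0$ because $T$ is injective.
\end{proof}

Let $\mf B(\sigma(A))$ be the algebra of bounded Borel functions
$\sigma(A)\to\bb C$. By Lemma~\ref{support} we may set
$g(B):=\int_{\sigma(B)}g\,dE$ for $g\in\mf B(\sigma(A))$. This is linear and
multiplicative in $g$, and $g^\#(B)=g(B)^*$ since $g^\#=\bar g$ on $\sigma(B)$.

\begin{corollary}\label{rules}
For all $r\in\Rat$ we have
\begin{gather}
  r(A)T=Tr(B),\qquad T^+r(A)=r(B)T^+,\qquad T^+T=q(B),\label{three}\\
  Tr(B)T^+=(rq)(A).\label{four}
\end{gather}
\end{corollary}
\begin{proof}
The first equation follows from Lemmas~\ref{inter} and~\ref{support}. The
second is the adjoint of the first for $r^\#$. For the third, cancel the
injective $T$ in $TT^+T=q(A)T=Tq(B)$. Finally,
$Tr(B)T^+=r(A)TT^+=r(A)q(A)$.
\end{proof}

\section{The Functional Calculus}\label{calculus}

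We recall the function class of \cite[Section~7]{KP15}. For $w\in\sigma(A)$
let $\mf d(w)\ge0$ be the order to which $q$ vanishes at $w$. Identify
$\bb C^{\mf d(w)+1}$, by means of coefficients, with the algebra of polynomials
in $\zeta$ modulo $\zeta^{\mf d(w)+1}$. The functions $\phi$ on $\sigma(A)$
with $\phi(w)\in\bb C^{\mf d(w)+1}$ form a commutative $*$-algebra
$\mc M(q,A)$, with pointwise operations and
$\phi^\#(w):=\overline{\phi(\bar w)}$. For $g:\sigma(A)\to\bb C$ we write
$g\cdot\phi$ for the pointwise scalar multiple.

For $s\in\Rat$ let $s_{q,A}(w)$ be the Taylor polynomial of $s$ at $w$ of order
$\mf d(w)$, in the variable $\zeta=z-w$, or $\zeta=\frac1z$ if $w=\infty$. Then
$s\mapsto s_{q,A}$ is a $*$-homomorphism into $\mc M(q,A)$. The last entry of
$q_{q,A}(w)$ is non-zero and all others vanish. Hence $g\cdot q_{q,A}$
determines $g$, and
\begin{equation}\label{absorb}
  s_{q,A}\;q_{q,A}=s|_{\sigma(A)}\cdot q_{q,A}.
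\end{equation}

\begin{definition}
A \emph{decomposition} of $\phi\in\mc M(q,A)$ is a pair $(s,g)$ with $s\in\Rat$,
$g:\sigma(A)\to\bb C$ and $\phi=s_{q,A}+g\cdot q_{q,A}$. The class $\mc F(q,A)$
consists of all $\phi$ having a decomposition with $g\in\mf B(\sigma(A))$.
\end{definition}

If $\phi_j$ has the decomposition $(s_j,g_j)$ for $j=1,2$, then $\phi_1^\#$ has
the decomposition $(s_1^\#,g_1^\#)$, and by \eqref{absorb} the product
$\phi_1\phi_2$ has the decomposition
\begin{equation}\label{product}
  (s_1s_2,\ s_1g_2+g_1s_2+g_1qg_2).
\end{equation}
So $\mc F(q,A)$ is a $*$-subalgebra of $\mc M(q,A)$.

\begin{lemma}\label{two}
If $(s_1,g_1)$ and $(s_2,g_2)$ are decompositions of the same $\phi$, then
there is an $r\in\Rat$ with $s_1-s_2=rq$ and $g_2-g_1=r|_{\sigma(A)}$. In
particular, for $\phi\in\mc F(q,A)$ every decomposition $(s,g)$ has
$g\in\mf B(\sigma(A))$.
\end{lemma}
\begin{proof}
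Since $(s_1-s_2)_{q,A}=(g_2-g_1)\cdot q_{q,A}$, the function $s_1-s_2$ vanishes
to order at least $\mf d(w)$ at each $w\in\sigma(A)$. So $r:=(s_1-s_2)/q$ has
no pole in $\sigma(A)$. By \eqref{absorb},
$(g_2-g_1)\cdot q_{q,A}=(rq)_{q,A}=r|_{\sigma(A)}\cdot q_{q,A}$, whence
$g_2-g_1=r|_{\sigma(A)}$.
\end{proof}

Apart from its last sentence, the following is \cite[Theorem~7.19]{KP15}.

\begin{theorem}\label{main}
Let $A$ be a self-adjoint linear relation on a Krein space $\mc K$ with
$\rho(A)\ne\emptyset$ and with a real definitizing rational function $q$. Let
$T$ be a bounded, injective linear mapping from a Hilbert space $\mc V$ into
$\mc K$ with $TT^+=q(A)$.

Then $\Theta(A)=(T\times T)^{-1}(A)$ is self-adjoint, and
$\sigma(\Theta(A))\subseteq\sigma(A)$. If $E$ is its spectral measure and
$(s,g)$ is any decomposition of $\phi\in\mc F(q,A)$, then the bounded operator
\[
  \phi(A):=s(A)+T\int_{\sigma(\Theta(A))}g\,dE\ T^+
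\]
depends only on $\phi$. The mapping $\phi\mapsto\phi(A)$ is a $*$-homomorphism
from $\mc F(q,A)$ into $A''$ with $s_{q,A}(A)=s(A)$ for all $s\in\Rat$.
Moreover, $\phi(A)$ lies in the closure of $\{r(A):r\in\Rat\}$ in the strong
operator topology.
\end{theorem}
\begin{proof}
The assertions about $B=\Theta(A)$ are Lemmas~\ref{selfadj} and~\ref{support}.
For two decompositions of $\phi$, Lemma~\ref{two} and \eqref{four} give
\[
  s_1(A)-s_2(A)=(rq)(A)=Tr(B)T^+=Tg_2(B)T^+-Tg_1(B)T^+ .
\]
Thus $\phi(A)=s(A)+Tg(B)T^+$ is well defined. It is linear in $\phi$, and the
decomposition $(s,0)$ shows $s_{q,A}(A)=s(A)$. Also,
\[
  \phi(A)^+=s^\#(A)+Tg^\#(B)T^+=\phi^\#(A).
\]
If $\phi_j\in\mc F(q,A)$ has the decomposition $(s_j,g_j)$ for $j=1,2$, then
multiplying out and using the three equations \eqref{three} yields
\begin{align*}
  \phi_1(A)\phi_2(A)
   &=\big(s_1(A)+Tg_1(B)T^+\big)\big(s_2(A)+Tg_2(B)T^+\big)\\
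   &=(s_1s_2)(A)+T\,(s_1g_2+g_1s_2+g_1qg_2)(B)\,T^+ .
\end{align*}
By \eqref{product} this is $(\phi_1\phi_2)(A)$.

Finally, let $x_1,\dots,x_n\in\mc K$ and put
$\nu:=\sum_{j=1}^n(E(.)T^+x_j,T^+x_j)$. Trigonometric polynomials are dense in
$L^2$ of any finite Borel measure on the unit circle. Applying this to the
image of $\nu$ under $u$, we find linear combinations $r_k$ of the functions
$u^m$, $m\in\bb Z$, with $r_k\to g$ in $L^2(\nu)$. They belong to $\Rat$, and by
\eqref{four}
\[
  \|\phi(A)x_j-(s+r_kq)(A)x_j\|=\|T\,(g-r_k)(B)\,T^+x_j\|
  \le\|T\|\,\|g-r_k\|_{L^2(\nu)}\to0
\]
for $j=1,\dots,n$. So $\phi(A)$ lies in the strong closure of
$\{r(A):r\in\Rat\}$. This set is contained in $A''$ by Lemma~\ref{inter}, and
$A''$, being a commutant, is strongly closed. Hence $\phi(A)\in A''$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{KP15}, the relation $\phi(A)\in A''$ is deduced
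from the claim $Tg(B)T^+\in(TT^+)''$, which does not hold in general. For a
non-scalar self-adjoint $A$ on the Hilbert space $\bb C^2$, with $q=1$, $T=I$
and $g(t)=t$, we have $Tg(B)T^+=A$ but $(TT^+)''=\bb C I$. That step can be
repaired with the lifting theorem, as in \cite[Lemma~4.3]{Kal16}. The
approximation argument above avoids it.
\end{remark}

Nothing about the location of $\sigma(A)$ has been used so far. It can now be
read off from the calculus; cf.\ \cite[Corollary~6.9]{KP15}.

\begin{corollary}
We have $\sigma(A)\subseteq\sigma(\Theta(A))\cup q^{-1}\{0\}$, where zeros are
taken in $\bb C\cup\{\infty\}$. In particular, $A$ has only finitely many
non-real spectral points.
\end{corollary}
\begin{proof}
Suppose that $\lambda\in\sigma(A)\setminus\sigma(B)$ and $q(\lambda)\ne0$. Put
$f:=u-u(\lambda)$. Its only zero is the simple zero $\lambda$, so
$s:=(q(\lambda)-q)/f\in\Rat$. Let $g:=1/f$ on $\sigma(B)$ and $g:=0$ on the
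rest of $\sigma(A)$. Then $\phi:=s_{q,A}+g\cdot q_{q,A}\in\mc F(q,A)$ satisfies
\[
  \phi(A)f(A)=f(A)\phi(A)=q(\lambda)I-q(A)+TT^+=q(\lambda)I .
\]
With $S:=(A-\mu)^{-1}$ it follows that $\frac1cf(A)=S-\frac1{\lambda-\mu}I$ is
boundedly invertible, where $\frac1\infty=0$. Since
$A=\{(Sx;x+\mu Sx):x\in\mc K\}$, we get
$(A-\lambda)^{-1}=S(I-(\lambda-\mu)S)^{-1}$ if $\lambda\ne\infty$, and
$A=\mu I+S^{-1}$ if $\lambda=\infty$. In both cases $\lambda\in\rho(A)$, a
contradiction.
\end{proof}

\end{document}
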